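\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\uqgh}{U_q(\widehat\g)}
\newcommand{\cat}{\hat{\mathcal O}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathbf A}
\newcommand{\f}{\boldsymbol f}
\newcommand{\n}{\mathbf n}
\newcommand{\s}{\mathbf s}
\newcommand{\z}{\mathbf z}
\newcommand{\rr}{\mathbf r}
\newcommand{\ch}{\widetilde\chi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

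\begin{document}
\title{Weyl denominator formulae and minimal affinizations in category $\cat$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uqgh$ be an untwisted quantum affine algebra. We show that the character of every simple module in its category $\cat$ is bounded below by a product of Weyl denominator type, and we determine exactly when equality holds. This settles the character conjectures of Mukhin and Young. Their formula for least affinizations of generic parabolic Verma modules is true in all types, including $\mathrm F_4$. Their most general conjecture is true in type A and false in every other type, and we prove a corrected version. In types D and E we classify the minimal affinizations of all generic parabolic Verma modules, regular or not, and compute their characters.
\end{abstract}
\maketitle

\section{Introduction}
Fix a complex simple Lie algebra $\g$, with Dynkin diagram $I$, and a transcendental number $q\in\Cx$. The simple objects $L(\f)$ of the category $\cat$ of $\uqgh$-modules are labelled by tuples $\f=(f_i(u))_{i\in I}$ of rational functions with $f_i(0)f_i(\infty)=1$. Mukhin and Young \cite{MY} classified the least affinizations in this category in types ABCFG. They also observed that the characters of these modules, and of many others, appear to be products over the positive roots, and they made three conjectures to that effect \cite[Conjectures 6.1, 6.3, 6.5]{MY}. In this paper we find all the simple modules for which their product formula holds, and we extend their classification to types D and E for generic highest weights.

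\medskip

To state the main result, write $\f=\prod_{a\in\Cx/q^\Z}\f^{(a)}$, where $\f^{(a)}$ collects the zeros and poles in the coset $a$. Let $\mu^{(a)}$ be the coweight which records the degrees of the components of $\f^{(a)}$. We prove that the normalized character of $L(\f)$ always satisfies, coefficient by coefficient,
\begin{equation}\label{main}
\ch(\f)\ \geq\ \prod_{a}\prod_{\al\in\Delta^+}\left(\frac1{1-e^{-\al}}\right)^{\max(0,-\langle\mu^{(a)},\al\rangle)}.
\end{equation}
Equality holds if and only if every $\f^{(a)}$ is \emph{extremal}, which means that an explicit element of the braid group carries it to a tuple of polynomials. This can be tested in at most $|\Delta^+|$ substitutions. See Theorem \ref{extthm} and Corollary \ref{maincor}.

There are three applications. First, the least affinization of the parabolic Verma module with generic highest weight $\la=\sum_{j\in J}\la_j\om_j$ has normalized character
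\[
\prod_{\al\in\Delta^+}\left(\frac1{1-e^{-\al}}\right)^{\max_{j\in J}\langle\om_j^\vee,\al\rangle},
\]
as predicted by Conjectures 6.1 and 6.3 (Theorem \ref{leastthm}). The proof is uniform, and it covers types D and E whenever $J$ lies on a path. Second, Conjecture 6.5, which asserts equality in \eqref{main} for a larger family, is true in type A and false in every other type. It becomes true in all types once superfluous zeros are excluded (Theorem \ref{conjthm}). Third, if $\g$ has type D or E and $J$ does not lie on a path, then the minimal affinizations of $V(\overline\la)$, $\la$ generic, have $3$, $5$ or $7$ different characters. We list the modules and their characters in Theorem \ref{minthm}.

\medskip

Conjecture 6.3 was proved in types A and $\mathrm B_2$ in \cite{MY}, in types B and C by Naoi \cite{Na1}, and in type $\mathrm G_2$ by Li and Naoi \cite{LN}; for type D see \cite{Na2}. For Kirillov-Reshetikhin modules it is due to Lee \cite{Lee}, apart from some nodes of $\mathrm E_8$, and to Negu\c t \cite{Ne2} in general. To our knowledge it was open in type $\mathrm F_4$ for general $J$, as was Conjecture 6.5. Negu\c t proved more generally a conjecture of Wang \cite{W}, according to which a product of the same shape splits off from the $q$-character of each simple module over the Borel subalgebra. That theorem is an input here. Our concern is the complementary factor. For finite-dimensional modules, minimal affinizations in types D and E were classified for regular weights in \cite{CP1}; for irregular weights see \cite{CP2,MP}, which complete the case of $\mathrm D_4$.

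\medskip

Our tool is a reflection formula, Theorem \ref{refthm}. It relates the characters of two simple modules over shifted quantum affine algebras whose highest $\ell$-weights differ by a generator of the braid group. The braid group action is that of Chari \cite{C}, as extended by Frenkel and Hernandez \cite{FH}. The latter introduced the extremal modules attached to fundamental coweights, conjectured their $q$-characters, and proved the conjecture in rank two. In simply-laced types the conjecture was recently proved in \cite{KLLPW} using KLRW algebras, so for these modules our product formula overlaps with that work. Our argument is different, and it applies in all types and to modules which need not be extremal. The idea of passing to a different shift by sending some spectral parameters far away is borrowed from the restriction functors of \cite{KWWY}.

Two questions about non-generic weights are not answered here. We do not say at which of them a least affinization keeps its generic character, and we do not classify their minimal affinizations in types D and E.

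\medskip

The sections are arranged as follows. Notation and quoted results are in \S2. In \S3 we show that $q$-characters are local in the spectral parameter. The reflection formula is proved in \S4, and the inequality \eqref{main} with its case of equality in \S5. The conjectures of \cite{MY} are treated in \S6, and minimal affinizations in \S7.

\section{Background}
\subsection{Cartan data}
Our conventions are those of \cite{MY}. Thus $C_{ij}=\langle\al_i^\vee,\al_j\rangle$, the matrix $B_{ij}=r_iC_{ij}$ is symmetric, and $q_i=q^{r_i}$. Note that $|B_{ij}|\leq6$. We write $[\al]_j=\langle\om_j^\vee,\al\rangle$ for the coefficient of $\al_j$ in $\al\in Q^+$. If $i=j_1,\dots,j_K=j$ is the path from $i$ to $j$ in the Dynkin diagram, we put
\[ d(i,j):=-\sum_{t=1}^{K-1}B_{j_tj_{t+1}}. \]
In types D and E the trivalent node is called $o$, and the components of $I\setminus\{o\}$ are called \emph{arms}. For a coweight $\mu$ let
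\[ D_\mu:=\prod_{\al\in\Delta^+}(1-e^{-\al})^{-\max(0,-\langle\mu,\al\rangle)}. \]
Inequalities between power series are understood coefficientwise.

\subsection{Shifted quantum affine algebras}
By an \emph{$\ell$-weight} we mean a tuple $\psi=(\psi_i(u))_{i\in I}$ of rational functions which are regular and nonzero at $u=0$. Its \emph{degree} is the coweight $\mu$ with $\langle\mu,\al_i\rangle=\deg\psi_i$. Let $\Psi_b=1-bu$, and let $\Psi_{j,b}$ be the $\ell$-weight with $\Psi_b$ at the node $j$ and $1$ elsewhere. A \emph{point} is a pair $y=(j,b)\in I\times\Cx$, and $j$ is its \emph{colour}. The \emph{order} of $\psi$ at $y$ is the exponent of $\Psi_{j,b}$ in $\psi$; accordingly we speak of zeros and poles of $\psi_j$ ``at $b$''. The \emph{distance} between $(j,b)$ and $(j',b')$ is $|k|$ if $b/b'=q^k$ with $k\in\Z$, and is infinite otherwise.

The shifted quantum affine algebra $U^\mu$ \cite{FT,H} is generated by $x_{i,r}^\pm$, $i\in I$, $r\in\Z$, and by the commuting coefficients $\phi^\pm_{i,r}$ of series $\phi_i^+(u)\in U^\mu[[u]]$ and $\phi_i^-(u)\in u^{\langle\mu,\al_i\rangle}U^\mu[[u^{-1}]]$, whose leading coefficients are invertible. For a Laurent polynomial $p=\sum p_rz^r$ put $x_i^\pm(p)=\sum p_rx_{i,r}^\pm$. The relations are
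\begin{gather}
\phi_i^\epsilon(u)\,x_j^\pm(p)=x_j^\pm\big(g_{ij}(u,\cdot)^{\mp1}p\big)\,\phi_i^\epsilon(u),\qquad g_{ij}(u,z):=q^{-B_{ij}}\frac{1-q^{B_{ij}}zu}{1-q^{-B_{ij}}zu},\label{phix}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},\label{comm}\\
x^\pm_{i,r+1}x^\pm_{j,s}-q^{\pm B_{ij}}x^\pm_{i,r}x^\pm_{j,s+1}=q^{\pm B_{ij}}x^\pm_{j,s}x^\pm_{i,r+1}-x^\pm_{j,s+1}x^\pm_{i,r},\label{quad}
\end{gather}
together with the usual Drinfeld-Serre relations.

For each $\ell$-weight $\psi$ of degree $\mu$ there is a unique simple $U^\mu$-module $L(\psi)$ generated by a vector $v$ with $x^+_{i,r}v=0$ and $\phi_i^\pm(u)v=\psi_i(u)v$. It is the sum of finite-dimensional weight spaces $L(\psi)_\gamma$, which we index by their depth $\gamma\in Q^+$ \cite{H}. When $\psi=\f$ satisfies $f_i(0)f_i(\infty)=1$ for all $i$, this is the simple object $L(\f)$ of $\cat$.

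The relations are preserved by the anti-automorphism which fixes the $\phi^\pm_{i,r}$ and exchanges $x^+_{i,r}$ with $x^-_{i,r}$. Hence $L(\psi)$ carries a nondegenerate symmetric contravariant form.

\subsection{$q$-Characters}
Let $\A_{j,b}^{-1}=(g_{ij}(u,b))_{i\in I}$. The letters $\n,\s,\z$ denote finitely supported integer-valued functions on the set of points. We identify nonnegative ones with multisets, and put $\A^{-\n}=\prod_y\A_y^{-\n(y)}$. Then $L(\psi)=\bigoplus_{\n\geq0}L(\psi)_\n$, where $L(\psi)_\n$ is the generalized eigenspace of the $\phi_i^\pm(u)$ with eigenvalue $\psi\A^{-\n}$ \cite{MY,H}. These spaces are mutually orthogonal. We set $L(\psi)_\n=0$ if $\n\not\geq0$. The normalized $q$-character is the following series in commuting variables $t_y$:
\[ F_\psi:=\sum_\n\dim L(\psi)_\n\;t^\n. \]
The normalized character $\ch(\psi)$ is obtained from it by $t_{j,b}\mapsto e^{-\al_j}$. It is unchanged by a rescaling of $u$.

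Let $L_\bo(\psi)$ be the simple module of highest $\ell$-weight $\psi$ over the Borel subalgebra of $\uqgh$ \cite{HJ}.

\begin{thm}\label{quoted}
\begin{enumerate}[(i)]
\item \textup{\cite{Ne1,Ne2,HN}} The $q$-character of $L_\bo(\psi)$ is $\psi\,F_\psi\,D_{-\deg\psi}$, where $t_y$ stands for $\A_y^{-1}$ and $e^{-\al_j}$ stands for the constant $\ell$-weight $\A_{j,b}^{-1}|_{u=0}$.
\item \textup{\cite{HJ,Lee,Ne2}} We have $\ch(\Psi_{j,b}^{-1})=D_{-\om_j^\vee}$.
\end{enumerate}
\end{thm}
Part (ii) is a consequence of (i), since $L_\bo(\Psi_{j,b})$ and $L_\bo(\Psi_{j,b}^{-1})$ have the same character \cite{HJ}.

\section{Locality of $q$-characters}
Statements of the kind proved in this section are familiar, cf. \cite{Y,Ne1}. We give proofs because we need the precise form of Lemma \ref{gram}.

\subsection{Local operators}
Let $V=L(\psi)$. By \eqref{phix}, the Laurent polynomials $p$ such that $x_j^\pm(p)$ kills a given weight space form an ideal, and this ideal has finite codimension. Therefore
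\[ x_j^\pm(p)=\sum_{b\in\Cx}x^\pm_{(j,b)}(p), \]
where, on each weight space, the sum is finite and $x^\pm_{(j,b)}(p)$ depends only on a finite jet of $p$ at $z=b$. These are the $\ell$-root operators of \cite{Y}. The operator $x_y^+(p)$ is adjoint to $x_y^-(p)$. We often omit $p$ when a statement holds for all $p$. The relations \eqref{phix}--\eqref{quad} give the following.
\begin{enumerate}
\item[(L1)] On each weight space, $\phi_i^\pm(u)$ are expansions of a single rational function $\phi_i(u)$. The relation \eqref{phix} holds for $\phi_i(u)$ and $x_y^\pm(p)$, and $x_y^\pm V_\n\subset V_{\n\mp y}$.
\item[(L2)] For $y=(j,b)$ we have $[x_y^+(p),x_{y'}^-(p')]=\dfrac{\delta_{yy'}}{q_j-q_j^{-1}}\Res\limits_{z=b}\,p(z)p'(z)\phi_j(z^{-1})\dfrac{dz}z$.
\item[(L3)] If $y$ and $y'$ are at distance greater than $6$, then on each weight space every product $x_y^\pm x_{y'}^\pm$ is a linear combination of products $x_{y'}^\pm x_y^\pm$.
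\end{enumerate}
In particular, by (L2),
\begin{equation}\label{poles}
\dim L(\psi)_{\al_j}\text{ is the number of poles of $\psi_j$, counted with multiplicity.}
\end{equation}
So $\ch(\psi)=1$ if and only if $\psi$ is a tuple of polynomials.

For $W\subset V$ let $x_\n^-W$ be the span of the vectors $x_{y_1}^-(p_1)\cdots x_{y_k}^-(p_k)w$ with $w\in W$ and $y_1+\dots+y_k=\n$. Thus $V_\n=x_\n^-v$.

\begin{lem}\label{gram}
Let $W=V_\s$, let $X$ be a set of points, and let $\psi'$ be an $\ell$-weight. Suppose that for every $y=(j,b)\in X$ we have $x_y^+W=0$, and the operator $\eta_j(u):=\psi_j'(u)^{-1}\phi_j(u)|_W$ is regular and invertible at $u=b^{-1}$. Then, for $\n$ supported on $X$, the restriction of the contravariant form to $x_\n^-W$ has rank $\dim W\cdot\dim L(\psi')_\n$.
\end{lem}
\begin{proof}
Let $\mathcal F$ be the space spanned by the formal words $x_{y_1}^-(p_1)\cdots x_{y_k}^-(p_k)$ with $\sum y_l=\n$. Here the words are multilinear in the $p_l$, which are jets of an order so high that higher terms act as zero on all the weight spaces involved. The module $L(\psi')$ induces a form $G$ on $\mathcal F$, of rank $\dim L(\psi')_\n$.

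To evaluate $(Ew,E'w')$ in $V$, for words $E,E'$ and $w,w'\in W$, we move each raising operator $x_y^+(p)$ coming from $E$ to the right until it kills $W$. By (L2), each commutator is a residue involving $p(z)\phi_j(z^{-1})$. By (L1), $\phi_j$ then moves to the right at the cost of factors $g$ which do not depend on the module, and finally acts on $W$ as $\psi_j'\eta_j$. The calculation is thus the same as in $L(\psi')$, except that $p(z)$ is replaced by $p(z)\eta_j(z^{-1})$. The coefficients of the $\eta_j$ are commuting self-adjoint operators on $W$. So the form induced on $\mathcal F\otimes W$ is obtained from $G\otimes(\cdot,\cdot)|_W$ by applying an invertible operator to the first argument.
\end{proof}

\subsection{Factorization}
\begin{prop}\label{local}
\begin{enumerate}[(i)]
\item The number $\dim L(\psi)_\n$ depends only on the orders of $\psi$ at the points of $\n$.
\item If the supports of $\n,\n'\geq0$ are at distance greater than $6$, then $\dim L(\psi)_{\n+\n'}=\dim L(\psi)_\n\cdot\dim L(\psi)_{\n'}$.
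\item If the zeros and poles of $\psi$ are at distance greater than $6N$ from those of $\psi'$, then $F_{\psi\psi'}$ and $F_\psi F_{\psi'}$ agree in all degrees up to $N$. If the distance is infinite, they are equal.
\item For all $\psi,\psi'$ we have $\ch(\psi\psi')\leq\ch(\psi)\ch(\psi')$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is Lemma \ref{gram} with $W=\C v$. For (ii), we have $V_{\n+\n'}=x_\n^-V_{\n'}$ by (L3). Apply the lemma with $W=V_{\n'}$, $X=\supp\n$ and $\psi'=\psi$. Its hypotheses hold by (L1).

For (iii), split a multiset into \emph{clusters}, the classes of the equivalence relation generated by being at distance at most $6$. By (ii), multiplicities are products over clusters. By (i), a cluster of nonzero multiplicity contains a zero or pole of the highest $\ell$-weight. So each multiset of size at most $N$ occurring in $F_{\psi\psi'}$ splits uniquely into clusters attached to $\psi$ and clusters attached to $\psi'$. Conversely, if $\n$ occurs in $F_\psi$ and $\n'$ in $F_{\psi'}$, with total size at most $N$, then they are at distance greater than $6$. Moreover $\n$ avoids the zeros and poles of $\psi'$, and $\n'$ those of $\psi$. The claim now follows from (i) and (ii).

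For (iv), consider $\psi(u)\psi'(\tau u)$. The Gram matrix of the monomials in the $x^-_{j,r}$ of a given weight has entries in $\C[\tau^{\pm1}]$. Its rank at $\tau=1$ is at most its generic rank, which is given by (iii).
\end{proof}

By part (i), constant factors in $\psi$ have no effect on $F_\psi$. We write $\simeq$ for equality up to such factors.

\section{The reflection formula}
Throughout this section we fix $i\in I$ and put $\rho=q_i^{-2}$. Define an automorphism $\sigma_i$ of the group of $\ell$-weights by
\begin{equation}\label{sigma}
(\sigma_i\psi)_i(u)=\psi_i(q_i^2u)^{-1},\qquad (\sigma_i\psi)_j(u)=\psi_j(u)\prod_{t=0}^{-C_{ij}-1}\psi_i\big(q_i^{-C_{ij}-2t}u\big)\quad(j\neq i).
\end{equation}
Its inverse is the braid group operator of \cite{FH}. We have $\deg\sigma_i\psi=s_i\deg\psi$. If we put $\Theta_a:=\Psi_{i,a}\,\sigma_i(\Psi_{i,a}^{-1})$, then comparing zeros and poles gives
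\begin{equation}\label{theta}
\A_{i,a}^{-1}\simeq\Theta_a/\Theta_{a\rho}.
\end{equation}

\begin{thm}\label{refthm}
Let $\psi$ be any $\ell$-weight such that $\psi_i\simeq\prod_{k=1}^m\Psi_{a_k}^{-1}$, $m\geq1$. Then $(1-e^{-\al_i})^m\ch(\psi)$ has finitely many terms in each coset of $\Z\al_i$, and
\[ \ch(\sigma_i\psi)=s_i\Big((1-e^{-\al_i})^m\,\ch(\psi)\Big). \]
\end{thm}
The proof occupies the remainder of this section. In \S\ref{prelim} we decompose $F_\psi$ with respect to the node $i$. In \S\ref{cutsec} we find a copy of $L(\sigma_i\psi)$ deep inside $L(\psi)$, and the theorem is deduced in \S\ref{refproof}.

\subsection{Preliminary lemmas}\label{prelim}
Let $U_i^+$ be the subalgebra generated by the $x^+_{i,r}$, and let $U^+_{i,k}$ be the span of the products of $k$ of these generators.

\begin{lem}\label{serre}
For $j\neq i$ and $r\in\Z$ we have $x_{j,r}^+U_i^+\subset\sum_{s\in\Z}\sum_{k=0}^{-C_{ij}}U_i^+x_{j,s}^+U^+_{i,k}$.
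\end{lem}
\begin{proof}
Let $n=1-C_{ij}$, and let $\pi:\C[z_1^{\pm1},\dots,z_n^{\pm1}]\to U^+_{i,n}$ be the linear map sending $z_1^{l_1}\cdots z_n^{l_n}$ to $x^+_{i,l_1}\cdots x^+_{i,l_n}$. By \eqref{quad}, $\pi$ kills $(z_k-q_i^2z_{k+1})h$ whenever $h$ is symmetric in $z_k,z_{k+1}$. Hence $\pi T_k=q_i^2\pi$ for the Demazure-Lusztig operators
\[ T_k=q_i^2+\frac{z_k-q_i^2z_{k+1}}{z_k-z_{k+1}}(s_k-1), \]
where $s_k$ swaps $z_k$ and $z_{k+1}$. They define an action of the finite Hecke algebra, whose symmetrizing idempotent projects onto the symmetric polynomials. So $U^+_{i,n}$ is spanned by symmetrized products. The Drinfeld-Serre relation now gives $x^+_{j,r}U^+_{i,n}\subset\sum_{k<n}U^+_{i,n-k}x^+_{j,r}U^+_{i,k}$, and the lemma follows by induction.
\end{proof}

For $b\in\Cx$ and $n\in\Z_{>0}\cup\{\infty\}$ put
\[ R(b,n):=\sum_{s=0}^nt_{i,b}\,t_{i,b\rho}\cdots t_{i,b\rho^{s-1}}. \]

\begin{lem}\label{sl2}
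Consider the algebra of rank one at the node $i$. Every $\ell$-weight $h$ of degree $-m\leq0$ has a factorization
\begin{equation}\label{hfac}
h\simeq h^+\cdot\prod_l\frac{\Psi_{d_l\rho^{n_l}}}{\Psi_{d_l}}\cdot\prod_{k=1}^K\Psi_{b_k}^{-1},
\end{equation}
with $n_l\in\Z_{>0}$ and $h^+$ a polynomial of degree $K-m$, such that $F_h=\prod_lR(d_l,n_l)\prod_kR(b_k,\infty)$.
\end{lem}
\begin{proof}
Multiply $h$ by a constant and by $m$ factors $\Psi_c$ with $c$ in new cosets of $q^\Z$, so as to obtain the highest $\ell$-weight of an object of $\cat$. By Proposition \ref{local} this does not change $F_h$. By \cite[\S4]{MY}, the zeros and poles can be paired so that this object is a tensor product of evaluation modules with highest $\ell$-weights $\simeq\Psi_c/\Psi_b$. Such a factor contributes $R(b,n)$ if $c=b\rho^n$ with $n\in\Z_{>0}$, and $R(b,\infty)$ otherwise.
\end{proof}

From now on $\psi$ is as in Theorem \ref{refthm} and $V=L(\psi)$. Fix the part of $\n$ of colour other than $i$, and sum the spaces $V_\n$ over the remaining choices. The result is a module over the algebra of rank one, and in it $\n$ is determined by the $i$th component of $\psi\A^{-\n}$. Let $M$ run over the composition factors of all these modules, with multiplicity. Let $\n_M$ correspond to the highest $\ell$-weight of $M$.

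\begin{lem}\label{decomp}
For each $N$, only finitely many $\n_M$ have at most $N$ points of colour other than $i$. For every $M$, the factorization \eqref{hfac} of $(\psi\A^{-\n_M})_i$ has $K=m$ and $h^+=1$, and its poles $b_k=b_k^M$ can be numbered so that $b_k^M\in a_k\rho^\Z$. Thus
\begin{equation}\label{Fdec}
F_\psi=\sum_Mt^{\n_M}G_M\prod_{k=1}^mR(b_k^M,\infty),\qquad G_M=\prod_lR(d_l,n_l).
\end{equation}
\end{lem}
\begin{proof}
By Proposition \ref{local}(iv) and Theorem \ref{quoted}(ii), $\ch(\psi)$ is bounded above by the product of the series $D_{-\om_j^\vee}$ over the poles $(j,b)$ of $\psi$. In this product the root $\al_i$ has exponent $m$. Hence $\dim V_{\beta+n\al_i}=O(n^{m-1})$ for fixed $\beta$.

The function $(\psi\A^{-\n_M})_i$ has degree $-m$, so $K\geq m$. By Lemma \ref{sl2}, the $n$th weight space of $M$ has dimension at least $\binom{n+K-1}{K-1}$. It follows that $K=m$, and that only finitely many $M$ occur for each $\beta$. Finally, the zero and the pole of $g_{ij}(u,b)$ lie in the same coset of $\rho^\Z$. So the total order of $(\psi\A^{-\n_M})_i$ on each coset equals that of $\psi_i$.
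\end{proof}

\subsection{The reflected $q$-character}\label{cutsec}
Let $\rr(b)$ be the indicator function of the ray $\{(i,b\rho^s):s\geq0\}$. If $b\in a\rho^\Z$, then $\rr(b)-\rr(a)$ is finitely supported.

\begin{prop}\label{qref}
In the notation of \eqref{Fdec},
\begin{equation}\label{Fref}
F_{\sigma_i\psi}=\sum_Mt^{\n_M}G_M\prod_{k=1}^mt^{\rr(b_k^M)-\rr(a_k)}.
\end{equation}
\end{prop}
\begin{proof}
Fix $N$. In this proof we consider only those functions on points, and those $M$, which have at most $N$ points of colour other than $i$. Let $\kappa$ run over the cosets of $\rho^\Z$ containing some $a_k$, and let $m_\kappa$ be the number of $k$ with $a_k\in\kappa$.

Choose a finite set $X$ containing all $(i,a_k)$ and $(i,b_k^M)$, and all points occurring in $\n_M$ and $G_M$. Enlarge it so that, for each $\kappa$, its points in $\{i\}\times\kappa$ form an interval $\{(i,b\rho^s):s_0\leq s\leq s_1\}$. Call the points $(i,b\rho^s)$, $s>s_1$, the \emph{tail} of $\kappa$. By \eqref{Fdec}:
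\begin{itemize}
\item[$(*)$] If $V_\n\neq0$, then $\n$ is supported on $X$ and the tails. Along the tail of $\kappa$ it is weakly decreasing and at most $m_\kappa$.
\end{itemize}
In each tail choose a point $(i,c_\kappa)$ at distance greater than $20$ from $X$. Let $\s$ be the sum over $k$ of the segments of the rays $\rr(a_k)$ which end at these points.

Let $\z$ be supported on $X$, with values of either sign. A term of \eqref{Fdec} can equal $t^{\s+\z}$ only if all its $m$ rays stop exactly at the chosen points. Hence $\dim V_{\s+\z}$ is the coefficient of $t^\z$ on the right of \eqref{Fref}. Since $N$ and $X$ can be taken as large as we like, it is enough to show that
\begin{equation}\label{goal}
\dim V_{\s+\z}=\dim L(\sigma_i\psi)_\z.
\end{equation}

\emph{Claim: if $\z\neq0$ and $w\in V_{\s+\z}$ is killed by $x_y^+$ for all $y\in X$, then $w=0$.}

The spaces $V_\n$ with $\n$ of colour $i$ only make up the simple module of rank one with highest $\ell$-weight $\psi_i$, whose normalized $q$-character is $\prod_kR(a_k,\infty)$. So $\dim V_\s=1$, and $V_{\s+\z}=0$ if $\z\neq0$ has colour $i$ only. We may therefore assume that $\z$ contains a point of another colour.

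Let $j\neq i$ and $k\leq-C_{ij}\leq3$. Suppose that $x_y^+x_{y_k}^+\cdots x_{y_1}^+w\neq0$, where $y$ has colour $j$ and the $y_l$ have colour $i$. By $(*)$ we have $y\in X$. If $y_l\notin X$, then $y_l$ lies in a tail. Monotonicity in $(*)$ then forces all the later points of that tail, up to $c_\kappa$, to be among $y_1,\dots,y_k$. So $y_l$ is within distance $12$ of $(i,c_\kappa)$, and hence at distance greater than $6$ from $X$. By (L3) we can move the operators attached to $X$, of which there is at least one, to the right of all the others. They kill $w$, which is a contradiction.

By Lemma \ref{serre}, it follows that every $x^+_{j,r}$ with $j\neq i$ kills $U_i^+w$. So $U_i^+w$ is stable under all raising operators. On weight grounds it does not contain $v$. As $V$ is simple, $w=0$, and the claim is proved.

Taking adjoints, the claim says that $V_{\s+\z}=\sum_{y\in X}x_y^-V_{\s+\z-y}$ for $\z\neq0$. By induction on the size of $\s+\z$, we obtain $V_{\s+\z}=x_\z^-V_\s$ if $\z\geq0$, and $V_{\s+\z}=0$ otherwise. In particular $x_y^+V_\s=0$ for $y\in X$. By \eqref{theta}, the $\ell$-weight of the line $V_\s$ is
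\[ \psi\A^{-\s}\simeq\sigma_i\psi\cdot\prod_\kappa\Theta_{c_\kappa\rho}^{-m_\kappa}, \]
and the last product has no zeros or poles in $X$. The contravariant form is nondegenerate on $V_{\s+\z}$. So Lemma \ref{gram}, with $W=V_\s$ and $\psi'=\sigma_i\psi$, gives \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{refthm}}\label{refproof}
Fix $M$. Let $e^{-\gamma}$ and $\bar G$ be the specializations of $t^{\n_M}$ and $G_M$, and put $n=\sum_ln_l$. Define $p\in\Z$ by $\prod_kb_k^M=\rho^p\prod_ka_k$. By \eqref{Fdec}, $M$ contributes $e^{-\gamma}\bar G$ to $(1-e^{-\al_i})^m\ch(\psi)$, and the finiteness statement follows from Lemma \ref{decomp}. By \eqref{Fref}, $M$ contributes $e^{-\gamma+p\al_i}\bar G$ to $\ch(\sigma_i\psi)$. Since $s_i\bar G=e^{n\al_i}\bar G$, it remains to check that $p=n+\langle\al_i^\vee,\gamma\rangle$.

Apply the homomorphism $\Psi_b\mapsto b$, trivial on constants, to the factorization \eqref{hfac} of $(\psi\A^{-\n_M})_i$. It sends $g_{ij}(u,b)$ to $\rho^{-C_{ij}}$. We get $\rho^{-\langle\al_i^\vee,\gamma\rangle}\prod_ka_k^{-1}=\rho^{n-p}\prod_ka_k^{-1}$, as required. \qed

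\section{Extremal modules}
Given a coweight $\mu$, choose $i_1,\dots,i_r\in I$ such that the coweights $\mu^0=\mu$, $\mu^k=s_{i_k}\mu^{k-1}$ satisfy $\langle\mu^{k-1},\al_{i_k}\rangle<0$, and $\mu^r$ is dominant. Such a sequence always exists, and $r\leq|\Delta^+|$.

\begin{thm}\label{extthm}
Let $\psi$ be an $\ell$-weight of degree $\mu$. Then $\ch(\psi)\geq D_\mu$. Equality holds if and only if $\sigma_{i_r}\cdots\sigma_{i_1}\psi$ is a tuple of polynomials.
\end{thm}
We call $\psi$ \emph{extremal} if equality holds.

\begin{proof}
We begin with the case of equality. The reflection $s_i$ permutes $\Delta^+\setminus\{\al_i\}$. So if $m=-\langle\nu,\al_i\rangle>0$, then
\[ D_{s_i\nu}=s_i\big((1-e^{-\al_i})^mD_\nu\big). \]
Comparing with Theorem \ref{refthm}, we see that
\begin{equation}\label{step}
\text{if $\psi_i$ has no zeros, then $\psi$ is extremal if and only if $\sigma_i\psi$ is.}
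\end{equation}
Next, if $\psi$ is extremal of degree $\nu$, then by \eqref{poles} $\psi_j$ has exactly $\max(0,-\langle\nu,\al_j\rangle)$ poles. Therefore
\begin{equation}\label{pure}
\text{no component of an extremal $\ell$-weight has both a zero and a pole.}
\end{equation}

Put $\psi^0=\psi$ and $\psi^k=\sigma_{i_k}\psi^{k-1}$. If $\psi^{k-1}$ is extremal, its $i_k$th component has negative degree, so it has no zeros by \eqref{pure}. If $\psi^k$ is extremal, its $i_k$th component has positive degree, so it has no poles, and by \eqref{sigma} the $i_k$th component of $\psi^{k-1}$ again has no zeros. Thus by \eqref{step}, $\psi^{k-1}$ is extremal if and only if $\psi^k$ is. Finally $D_{\mu^r}=1$, so $\psi^r$ is extremal if and only if it is a tuple of polynomials.

We turn to the inequality. We may assume that $\psi_j(0)=1$ for all $j$. Choose any $\xi$ of degree $-\mu$, and put $\xi_\tau(u)=\xi(u)\psi(\tau u)$, $\tau\in\C$. Fix $\gamma\in Q^+$. For $\tau$ outside a countable set, Theorem \ref{quoted}(i) and Proposition \ref{local}(iii) show that the $\ell$-weights of $L_\bo(\xi_\tau)_\gamma$ are
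\[ \zeta_{\n,\n'}(\tau)=\xi_\tau(u)\,\A^{-\n}(u)\,\A^{-\n'}(\tau u),\quad\text{with multiplicity}\quad\dim L(\xi)_\n\cdot\dim L(\psi)_{\n'}, \]
where $\n+\n'$ has weight $\gamma$. The Taylor coefficients of $\zeta_{\n,\n'}(\tau)$ are polynomials in $\tau$. Let $\zeta=\xi e^{-\gamma}$, in the notation of Theorem \ref{quoted}(i). If $\n\neq0$, then $\zeta_{\n,\n'}(0)\neq\zeta$. So there is a linear combination $h$ of the $\phi^+_{j,r}$ whose value on $\zeta$ differs from its values on these finitely many $\zeta_{\n,\n'}(0)$. Put
\[ P_\tau=\prod_{\n\neq0,\,\n'}\big(h-h(\zeta_{\n,\n'}(\tau))\big)^{\dim L(\xi)_\n\cdot\dim L(\psi)_{\n'}}. \]
For generic $\tau$, the rank of $P_\tau$ on $L_\bo(\xi_\tau)_\gamma$ is at most $\dim L(\psi)_\gamma$.

For every $\tau$, this rank is the rank of the matrix of coefficients of $v$ in $EP_\tau E'v$, where $E$ and $E'$ run over the elements of the Borel subalgebra of weights $\gamma$ and $-\gamma$. By the triangular decomposition of that algebra \cite{HJ}, these coefficients are polynomials in $\tau$. So the same bound holds at $\tau=0$. But $P_0$ is invertible on the $\ell$-weight space of $L_\bo(\xi)$ belonging to $\zeta$. By Theorem \ref{quoted}(i), the dimension of that space is the coefficient of $e^{-\gamma}$ in $D_\mu$.
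\end{proof}

Applying $\sigma_{i_1}^{-1}\cdots\sigma_{i_r}^{-1}$ to a tuple of polynomials of degree $\mu^r$, we obtain the following.
\begin{cor}\label{exist}
Every coweight is the degree of an extremal $\ell$-weight with all its zeros and poles in $q^\Z$.\qed
\end{cor}

\begin{cor}\label{maincor}
Every simple object $L(\f)$ of $\cat$ satisfies \eqref{main}. Equality holds if and only if every $\f^{(a)}$ is extremal.
\end{cor}
\begin{proof}
By Proposition \ref{local}(iii), $\ch(\f)=\prod_a\ch(\f^{(a)})$. Each factor is at least $D_{\mu^{(a)}}$, and all these series have nonnegative coefficients and constant term $1$.
\end{proof}

\section{The character conjectures}
\subsection{The general conjecture}
Consider an $\ell$-weight
\begin{equation}\label{data}
\psi\simeq\prod_{j\in I}\Psi_{j,b_j}^{n_j},\qquad n_j\in\Z_{\geq-1},
\end{equation}
and let $S=\{j:n_j=-1\}$ and $U=\{j:n_j>0\}$. Let $\Gamma$ be the graph on $S\cup U$ in which $i\in S$ and $j\in U$ are neighbours if the path between them contains no other node of $S\cup U$. Conjecture 6.5 of \cite{MY} asserts that equality holds in \eqref{main} if each $\f^{(a)}$ has the form \eqref{data} and obeys three conditions:
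\begin{enumerate}
\item the path between any two nodes of $S$ meets $U$;
\item $b_j=b_iq^{d(i,j)}$ whenever $i\in S$ and $j\in U$ are neighbours;
\item each $j\in U$ has at most $n_j+1$ neighbours.
\end{enumerate}

\begin{thm}\label{conjthm}
Let $\psi$ be as in \eqref{data}.
\begin{enumerate}[(i)]
\item Suppose that $\Gamma$ is connected and $n_j=1$ for all $j\in U$, except that $n_o=2$ is allowed if $o$ has a neighbour on each arm. Then $\psi$ is extremal if and only if it satisfies \textup{(2)}.
\item In type $\mathrm A$, conditions \textup{(1)} and \textup{(2)} imply that $\psi$ is extremal. So the conjecture is true in type $\mathrm A$.
\item The conjecture is false in every other type.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\mu=\deg\psi$, and let $\psi'$ be any extremal $\ell$-weight of degree $\mu$. We shall show that $\psi'$ has the form \eqref{data} and satisfies (2). This is enough. Indeed, such a $\psi'$ exists by Corollary \ref{exist}, and since $\Gamma$ is connected, (2) determines the $b_j$ up to a common factor.

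By \eqref{pure}, we have $\psi_i'\simeq\Psi_{b'_i}^{-1}$ for $i\in S$, the component $\psi_j'$ is a polynomial of degree $n_j$ for $j\in U$, and the other components are constant. We use the following consequence of (L2). If $\n$ occurs in $F_{\psi'}$ and has no point of colour $l$, and $(\psi'\A^{-\n})_l$ has a pole at $b$, then $\n+(l,b)$ also occurs.

Let $i\in S$ and $j\in U$ be neighbours, and put $c_i=b_i'q^{d(i,j)}$. Applying the rule along the path from $i$ to $j$, we find that $\n_i=\sum_l(l,b_i'q^{d(i,l)})$ occurs, where $l$ runs over the path with $j$ omitted. The $j$th component of $\A^{-\n_i}$ has a simple pole at $c_i$, and its zero is elsewhere. Let $\gamma$ be the sum of the simple roots on the whole path. Every root $\al\leq\gamma$ involving $\al_j$ has $\langle\mu,\al\rangle\geq0$, so $e^{-\gamma}$ does not occur in $D_\mu$. Hence the pole must cancel, that is, $\psi_j'$ vanishes at $c_i$. This proves (2) when $n_j=1$.

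Now let $j=o$ and $n_o=2$, and let $i,i'$ be neighbours of $o$ on different arms. If $c_i=c_{i'}$, the same argument applied to $\n_i+\n_{i'}$ and to the path from $i$ to $i'$ shows that $\psi_o'$ has a double zero there. So in every case $\psi_o'\simeq\Psi_{c_i}\Psi_{c_{i'}}$. As this holds for all three pairs of neighbours, the three numbers $c_i$ coincide.

(ii) Cut $\Gamma$ at each $j$ with $n_j\geq2$, giving each neighbour of $j$ its own simple zero at $j$. This writes $\psi$ as a tuple of polynomials times a product of $\ell$-weights $\psi^{(t)}$, which are extremal by (i). Each $\psi^{(t)}$ is a chain of alternating zeros and poles. By (1), it contains the nearest nodes of $S\cup U$ on both sides of each of its poles, when these exist. Let $\mu^{(t)}$ be its degree.

If $\langle\mu^{(t)},\al\rangle<0$, then the interval $\supp\al$ meets the chain in a segment which begins and ends with a pole. So it contains no other node of $S\cup U$, and no node with $n_j\geq2$. Then $\langle\mu^{(t)},\al\rangle=\langle\mu,\al\rangle$, and the other $\mu^{(t')}$ pair with $\al$ to zero. Hence $\ch(\psi)\leq\prod_tD_{\mu^{(t)}}\leq D_\mu$ by Proposition \ref{local}(iv). Now apply Theorem \ref{extthm}.

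(iii) For adjacent nodes $i,j$ let $\psi=\Psi_{i,a}^{-1}\Psi_{j,aq^{-B_{ij}}}^2$. This satisfies (1)--(3). If $\g$ is not simply laced, take $i$ short and $j$ long. Then $(\sigma_i\psi)_j$ has a zero at $aq^{-B_{ij}}$ and a pole at $aq^{-B_{ij}-2}$. In types D and E take $i=o$, with adjacent nodes $j,k,l$. Apply $\sigma_i,\sigma_k,\sigma_l,\sigma_i$ in turn. At each step the relevant component has a single pole and no zero, and at the end the $j$th component is $\Psi_{aq}/\Psi_{aq^3}$. In both cases $\psi$ is not extremal, by \eqref{step} and \eqref{pure}.

Now let $\f\simeq\psi\,\Psi_{i,b}\Psi_{j,b'}^{-1}\Psi_{j,b''}^{-1}$, with $a,b,b',b''$ in distinct cosets of $q^\Z$, and with constants chosen so that $L(\f)$ lies in $\cat$. It satisfies the hypotheses of the conjecture, but \eqref{main} is strict by Corollary \ref{maincor}.
\end{proof}

\begin{rem}
Connectedness cannot be dropped from (i). In type $\mathrm B_3$, with $3$ the short node, $\psi=\Psi_{1,b}\Psi_{2,aq^2}\Psi_{3,a}^{-1}$ satisfies (1)--(3) for all $b$. But $(\sigma_2\sigma_3\psi)_1=\Psi_b/\Psi_{aq^2}$, so $\psi$ is not extremal unless $b=aq^2$.

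On the other hand, (i) needs neither (1) nor (3). For example, in type $\mathrm D_5$ with $o=3$, the $\ell$-weight $\Psi_{1,q}\Psi_{2,1}^{-1}\Psi_{3,q}\Psi_{4,1}^{-1}\Psi_{5,1}^{-1}$ is extremal. One can confirm this by applying $\sigma_k$ for $k=2,4,5,3,2,4,5,1,3,2$ in turn, which gives $\Psi_{2,q^6}$. For this pattern of zeros and poles, computer experiments reported in \cite[\S6]{MY} had suggested that the formula fails. They used the algorithm of \cite{FM}, which is not valid for every simple module \cite{NN}.
\end{rem}

\subsection{Least affinizations}
\begin{lem}\label{unimodal}
The coefficients of a positive root $\al$ are unimodal along every path in the Dynkin diagram. In types $\mathrm D$ and $\mathrm E$, if $[\al]_o>0$, they weakly decrease from $o$ outwards along each arm.
\end{lem}
\begin{proof}
In types BCFG this is a matter of inspection \cite[\S6]{MY}. Let $\g$ be simply laced, so that $|\langle\beta^\vee,\al\rangle|\leq1$ for roots $\beta\neq\pm\al$. Let $a_s$ be the coefficients of $\al$ along a path, and let $\beta$ be the sum of the simple roots on a segment $[s,t]$ of it. Then
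\[ \langle\beta^\vee,\al\rangle\leq(a_s-a_{s-1})+(a_t-a_{t+1}), \]
with equality if the segment lies on an arm. If $(a_s)$ is not unimodal, some segment makes both brackets negative, which is impossible. If $a_s>a_{s-1}$ going outwards on an arm, let $t$ be the last node of $\supp\al$ on that arm. Both brackets are then positive, so $\al=\beta$ and $[\al]_o=0$.
\end{proof}

Let $\la=\sum_{j\in J}\la_j\om_j$, where $J$ is the support of $\la$. We say that $\f$ is of \emph{string form} if $f_j=1$ for $j\notin J$ and
\begin{equation}\label{string}
f_j(u)=q_j^{\la_j}\frac{1-c_ju}{1-a_ju},\qquad c_j=a_jq_j^{-2\la_j}\qquad(j\in J).
\end{equation}
Suppose that $J$ lies on a path, and list it as $j_1,\dots,j_K$ in either direction along the path. In types ABCFG, by \cite[Theorem 5.7]{MY}, the least affinizations of $V(\overline\la)$ are the $L(\f)$ with $\f$ of string form and
\begin{equation}\label{least}
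c_{j_{k+1}}=a_{j_k}q^{d(j_k,j_{k+1})}\qquad(1\leq k<K).
\end{equation}

\begin{thm}\label{leastthm}
Let $\g$ be of any type, let $J$ lie on a path, and let $\f$ satisfy \eqref{string} and \eqref{least}. Then
\begin{equation}\label{weyl}
\ch(\f)\leq\prod_{\al\in\Delta^+}(1-e^{-\al})^{-\max_{j\in J}[\al]_j}.
\end{equation}
Equality holds if $\prod_{k=s}^tq_{j_k}^{2\la_{j_k}}\notin q^\Z$ for all $1\leq s\leq t\leq K$. If the $\la_j$, $j\in J$, are positive integers and all tend to infinity, then $\ch(\f)$ tends to the right-hand side.
\end{thm}
\begin{proof}
Write $\f\simeq\prod_{k=0}^K\psi^{(k)}$, where $\psi^{(k)}=\Psi_{j_k,a_{j_k}}^{-1}\Psi_{j_{k+1},c_{j_{k+1}}}$ and factors involving $j_0$ or $j_{K+1}$ are omitted. Each $\psi^{(k)}$ is extremal by Theorem \ref{conjthm}(i). So the exponent of $(1-e^{-\al})^{-1}$ in $\prod_k\ch(\psi^{(k)})$ is
\[ \sum_{k=1}^K\max\big(0,[\al]_{j_k}-[\al]_{j_{k+1}}\big),\qquad[\al]_{j_{K+1}}:=0. \]
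As observed in \cite[\S6]{MY}, unimodality makes this equal to $\max_{j\in J}[\al]_j$. The inequality now follows from Proposition \ref{local}(iv). The other two statements follow from Proposition \ref{local}(iii), because the mutual distances of the $\psi^{(k)}$ are infinite in the first case and tend to infinity in the second.
\end{proof}

\begin{rem}
In \cite{MY} the genericity of $\la$ is expressed by the condition $\la_j\notin\Z$ alone. This is too weak. For $\la=\frac12(\om_1+\om_2)$ in type $\mathrm A_2$, the least affinization is an evaluation module and the Verma module is reducible, so \eqref{weyl} is strict.
\end{rem}

\section{Minimal affinizations for generic highest weights}
\subsection{The classification}
We call $\la=\sum_{j\in J}\la_j\om_j\neq0$ \emph{generic} if $\prod_{j\in J}q_j^{2\epsilon_j\la_j}\notin q^\Z$ for every nonzero $\epsilon\in\{0,\pm1\}^J$. An affinization of $V(\overline\la)$ is a simple object $L(\f)$ of $\cat$ with $f_j(0)=q_j^{\la_j}$ for all $j\in I$. The partial order of \cite[\S5]{MY} depends only on characters, and can be stated as follows. We have $L(\f)\preceq L(\f')$ if $\dim L(\f)_\gamma<\dim L(\f')_\gamma$ at every minimal $\gamma\in Q^+$ at which these dimensions differ.

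If $J$ does not lie on a path, then $\g$ has type D or E and $J$ meets all three arms. In that case let $X=\{x_1,x_2,\dots\}$, $Y=\{y_1,y_2,\dots\}$ and $Z=\{z_1,z_2,\dots\}$ be the intersections of $J$ with the arms, numbered outwards. The names $X,Y,Z$ may be assigned to the arms in any order. Consider the following patterns of arrows.
\begin{enumerate}
\item[(0)] If $J$ lies on a path: \ $j_1\to j_2\to\dots\to j_K$.
\item[(a)] If it does not, and $o\in J$: \ $\cdots\to z_2\to z_1\to o$, \ $o\to x_1\to x_2\to\cdots$, \ $o\to y_1\to y_2\to\cdots$.
\item[(b)] If it does not, $o\notin J$ and $|Z|\geq2$: \ $\cdots\to z_2\to z_1$, \ $z_1\to x_1\to x_2\to\cdots$, \ $z_1\to y_1\to y_2\to\cdots$.
\item[(c)] If it does not, and $o\notin J$: \ $\cdots\to x_2\to x_1\to z_1$, \ $z_1\to y_1\to y_2\to\cdots$, \ $z_1\to z_2\to\cdots$.
\end{enumerate}

\begin{thm}\label{minthm}
Let $\la$ be generic. An affinization $L(\f)$ of $V(\overline\la)$ is minimal if and only if $\f$ is of string form and, for one of these patterns or its reverse, $c_j=a_kq^{d(j,k)}$ for every arrow $j\to k$. Its normalized character is then $\prod_{\al\in\Delta^+}(1-e^{-\al})^{-m(\al)}$. Here $m(\al)=\max_{j\in J}[\al]_j$ in case \textup{(0)} and whenever $[\al]_o=0$. Otherwise
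\[
m(\al)=\begin{cases}
\max\big([\al]_o,\,[\al]_{x_1}+[\al]_{y_1}\big)&\text{in case \textup{(a)}},\\
\max\big([\al]_{z_1},\,[\al]_{x_1}+[\al]_{y_1}\big)&\text{in case \textup{(b)}},\\
\max\big([\al]_{x_1},[\al]_{z_1}\big)+\max\big(0,\,[\al]_{y_1}+[\al]_{z_2}-[\al]_{z_1}\big)&\text{in case \textup{(c)}},
\end{cases}
\]
where $[\al]_{z_2}=0$ if $|Z|=1$.

In case \textup{(0)} these affinizations are least. Otherwise the number of their distinct characters is $3$ if $o\in J$. If $o\notin J$ it is $3+2k$, where $k$ is the number of arms containing at least two nodes of $J$.
\end{thm}
Case (a) is the analogue of the classification in \cite{CP1}. Cases (b) and (c) may be compared with the coherent and incoherent affinizations of \cite{MP}. In \S\ref{forestsec} we reduce the theorem to a problem about forests, which is solved in \S\ref{minproof}.

\subsection{Reduction to forests}\label{forestsec}
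Suppose that $\f$ is not of string form, and replace each offending component $f_j$ by one of the required form. By Proposition \ref{local}(i), this affects only weights whose support contains an offending node. By \eqref{poles}, it lowers the multiplicity of each corresponding simple root. So the result strictly precedes $L(\f)$, and we need only consider $\f$ of string form.

Let $T(\f)$ be the oriented graph whose vertices are the cosets of $q^\Z$ containing some $a_j$ or $c_j$, with an edge $j$ from the coset of $a_j$ to that of $c_j$. It is a forest because $\la$ is generic. For any oriented forest $T$ with edge set $J$, and any vertex $v$, put
\[ \mu^v=\sum_{j\text{ ends at }v}\om_j^\vee-\sum_{j\text{ starts at }v}\om_j^\vee,\qquad m_T(\al)=\sum_v\max(0,-\langle\mu^v,\al\rangle)=\frac12\sum_v|\langle\mu^v,\al\rangle|. \]
By Corollary \ref{maincor}, $\ch(\f)\geq\prod_\al(1-e^{-\al})^{-m_T(\al)}$ for $T=T(\f)$, with equality if and only if every $\f^{(v)}$ is extremal.

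Every $T$ arises with equality. Indeed, for each $v$ take an extremal $\ell$-weight of degree $\mu^v$ from Corollary \ref{exist}. By \eqref{pure}, it has one pole for each outgoing edge and one zero for each incoming edge. Since $T$ is a forest, we can rescale $u$ in each of these $\ell$-weights so that \eqref{string} holds. Different vertices then lie in different cosets, provided that the components of $T$ are placed generically.

Write $T\prec T'$ if $m_T\neq m_{T'}$ and $m_T(\al)<m_{T'}(\al)$ at every minimal root at which they differ. This is the order induced by the corresponding products. We conclude that \emph{$L(\f)$ is minimal if and only if $\f$ is of string form, $T(\f)$ is minimal, and every $\f^{(v)}$ is extremal.}

Read an arrow $j\to k$ as saying that the edge $j$ ends where the edge $k$ starts. Each pattern then describes a tree. For these trees, Theorem \ref{conjthm}(i) says that all $\f^{(v)}$ are extremal if and only if $c_j=a_kq^{d(j,k)}$ for every arrow. The stated exponents $m(\al)$ are the values of $m_T(\al)$, by Lemma \ref{unimodal}. So it remains to show that the minimal forests are exactly the patterns and their reverses.

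\subsection{Proof of Theorem \ref{minthm}}\label{minproof}
The number $m_T(\al)$ depends only on the subforest with edges $J\cap\supp\al$. It is unchanged when that subforest is reversed, and it does not increase when vertices are identified.

For $K\subset J$, let $\al_K$ be the sum of the simple roots in the smallest connected subdiagram containing $K$. We only use sets $K$ with $J\cap\supp\al_K=K$. Call such a $K$ \emph{straight} if it is a directed path in $T$. Counting leaves shows that $m_T(\al_K)=1$ if $K$ is straight, and $m_T(\al_K)\geq2$ otherwise. Also, a root $\al$ satisfies $\al\geq\al_K$ if and only if $K\subset\supp\al$. This gives the following test.
\begin{itemize}
\item[$(\dagger)$] Suppose that one or more sets $K$ are straight in $T'$ but not in $T$, and that $m_{T'}(\al)\leq m_T(\al)$ for all roots whose support contains none of them. Then $T'\prec T$.
\end{itemize}

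We use two operations. To \emph{reglue} along $J=J'\sqcup J''$ is to take the disjoint union of the two subforests and identify a vertex of one with a vertex of the other. If $J=J'\cup J''$ and $J'\cap J''=\{j\}$, to \emph{flip} $J''$ about $j$ is to take the two subforests, reverse the second, and identify their edges $j$. Both operations produce forests. Neither changes $m_T(\al)$ if $J\cap\supp\al$ lies in $J'$ or in $J''$.

\medskip
\emph{The case of a path.} Remove the edge $j$ from $T$, and sum $\langle\mu^v,\al\rangle$ over the component containing its starting vertex. The result is $-[\al]_j$. Hence $m_T(\al)\geq\max_{j\in J}[\al]_j$ for all $T$. Pattern (0) attains this bound, so it is least. Any forest attaining the bound has all consecutive pairs and triples in $J$ straight, so it is pattern (0) or its reverse.

\medskip
From now on $J$ meets all three arms and $T$ is minimal.

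\medskip
\emph{The arms are directed paths.} Let $j_1,j_2,\dots$ be the nodes of $J$ on one arm, in outward order, preceded by $o$ if $o\in J$. If $\{j_k,j_{k+1}\}$ is not straight, reglue $\{j_{k+1},j_{k+2},\dots\}$ to its complement so that it becomes straight. If all such pairs are straight but $\{j_{k-1},j_k,j_{k+1}\}$ is not, flip $\{j_k,j_{k+1},\dots\}$ about $j_k$. In both cases $(\dagger)$ contradicts minimality. So $j_1,j_2,\dots$ form a directed path, in this order or the opposite one.

\medskip
\emph{The case $o\in J$.} The forest is now determined by the end of the edge $o$ at which each arm is attached. If all three are attached at the same end, flip $\{o\}\cup Z$ about $o$. This straightens $\{x_1,o,z_1\}$ and $\{y_1,o,z_1\}$, and $(\dagger)$ applies. So $T$ is pattern (a), up to reversal.

\medskip
\emph{The case $o\notin J$.} Let $[\al]_o>0$. By Lemma \ref{unimodal}, the contribution of the path $X$ to $\langle\mu^v,\al\rangle$ at each of its vertices $v$ has a weak sign which is independent of $\al$. It is the sign contributed by the innermost edge of $X$ at $v$. The same holds for $Y$ and $Z$. Say that two of the paths are \emph{tied} if they share a vertex at which their signs are opposite. Three edge-disjoint paths in a forest which meet pairwise do so at a single common vertex. Hence they cannot be pairwise tied, and we name them so that $X$ and $Y$ are not tied.

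If $\supp\al$ misses $Z$, then $m_T(\al)$ has the value it would have if $X$ and $Y$ were disjoint. This is the largest possible value, so none of the operations below can increase it. If $\{x_1,z_1\}$ is not straight, reglue $X$ to $Y\cup Z$ to straighten it. If it is straight but $\{x_2,x_1,z_1\}$ is not, flip $X$ about $x_1$. In both cases $(\dagger)$ contradicts minimality. The same applies to $Y$. So $T$ is determined by the ends of the edge $z_1$ at which $X$ and $Y$ are attached.

If they are attached at different ends, $T$ is pattern (c), up to reversal and the names of $X$ and $Y$. Suppose they are attached at the same end. If $|Z|=1$, flipping $Y\cup Z$ about $z_1$ straightens $\{x_1,y_1,z_1\}$. If $|Z|\geq2$ and that end is shared with $z_2$, flipping $Z$ about $z_1$ straightens $\{x_1,z_1,z_2\}$ and $\{y_1,z_1,z_2\}$. Both possibilities are excluded by $(\dagger)$. What remains is pattern (b), up to reversal.

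\medskip
\emph{All the patterns are minimal.} There are finitely many forests, so it is enough to check that patterns which are neither equal nor mutually reverse are incomparable. In each of the following comparisons, the patterns concerned agree on all roots strictly below the roots $\al_K$ being compared.

In (a), exactly one of the three sets $\{x_1,o,y_1\}$, $\{x_1,o,z_1\}$, $\{y_1,o,z_1\}$ fails to be straight, and it determines which arm is $Z$. In (b) and (c), the same is true of the three pairs in $\{x_1,y_1,z_1\}$. For a fixed $Z$ with $|Z|=1$, there is one pattern up to reversal. For a fixed $Z$ with $|Z|\geq2$ there are three. In each of them exactly one of $\{x_1,y_1,z_1\}$, $\{x_1,z_1,z_2\}$, $\{y_1,z_1,z_2\}$ fails to be straight, and a different one fails in each. This proves incomparability, and it gives the stated count. \qed

\end{document}
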